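\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Po}{\mathbb{P}^1}
\newcommand{\fpb}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\au}{\underline{a}}
\newcommand{\fb}{\underline{f}}
\newcommand{\tg}{\mathcal{T}_G}
\newcommand{\mgra}{\mathcal{M}(G,r,\au)}
\newcommand{\shgf}{\mathrm{Sh}(G,\fb)}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title[Generic $p$-ordinariness of abelian covers of $\Po$]{Generic $p$-ordinariness of abelian covers of $\Po$ via the Gauss--Manin connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

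\begin{abstract}
The Ekedahl--Oort types and Newton polygons in a family of abelian covers of $\Po$ are bounded by those of the open stratum of a PEL Shimura variety. Lin, Mantovan and Singhal showed that the generic cover attains these bounds if it has at most five branch points and $p$ is large, and Blache recently removed both assumptions using character sums. We give a short proof, for any number of branch points and any $p$ prime to the degree. It rests on two facts: the canonical filtration is horizontal for the Gauss--Manin connection, and in each eigenspace every horizontal subspace is in general position with respect to the Hodge filtration.
\end{abstract}

\maketitle

\section{Introduction}

One way to find out which Newton polygons and Ekedahl--Oort types occur for smooth curves in characteristic $p$ is to study curves with automorphisms. This paper concerns abelian covers of the projective line.

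Fix a finite abelian group $G$ and a prime $p\nmid|G|$. The $G$-covers of $\Po$ with $r$ branch points and inertia type $\au$ form an irreducible Hurwitz space $\mgra$. Their Jacobians carry an action of $G$ of constant signature $\fb$, and so define points of a PEL Shimura variety $\shgf$. Modulo $p$, this variety has a dense open stratum on which the Ekedahl--Oort type and the Newton polygon are constant. As in \cite{LMS}, we call their values there \emph{$(G,\fb)$-ordinary}; they are written out in Definition \ref{def:ord}. The dimension of $\mgra$ is usually much smaller than that of $\shgf$, so it is not clear that any Jacobian lies in the open stratum.

For large $p$, Bouw \cite[Theorem 6.1]{Bouw} proved that the generic cover has the $p$-rank of the open stratum. Lin, Mantovan and Singhal \cite[Theorem 1.1]{LMS} proved that it lies in the open stratum when $r\le5$ and $p>|G|(r-2)$. Blache \cite[Theorem 1.1]{Blache} extended this to all $r$ and all $p\nmid|G|$. Our purpose is to give a simpler proof of the theorem of \cite{LMS}. The proof never uses the bounds on $r$ and $p$, so we state the result in Blache's generality.

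\begin{theorem}\label{main}
For every abelian monodromy datum $(G,r,\au)$ and every prime $p\nmid|G|$, the covers in a dense open subset of $\mgra_{\fpb}$ have $(G,\fb)$-ordinary Ekedahl--Oort type and $(G,\fb)$-ordinary Newton polygon.
\end{theorem}

The earlier proofs reduce to cyclic groups and then show that certain explicit polynomials in the branch points are non-zero. In \cite{Bouw} and \cite{LMS} these come from iterating the Hasse--Witt matrix or an extension of it, and one keeps track of leading monomials. In \cite{Blache} they come from expanding the coefficients of $L$-functions in Gauss sums, and one combines Stickelberger's congruence with a study of the solutions of minimal $p$-weight of a system of congruences.

We do not compute Frobenius at all. Instead, we differentiate with respect to the branch points. The Ekedahl--Oort type is the position of the Hodge filtration relative to the canonical filtration, and the latter is stable under differentiation. On the other hand, let $\omega\neq0$ be a regular differential on the generic cover $C$ that is an eigenvector for $G$. Cup product with $\omega$ maps $H^1(C,T_C)$ onto $H^1(C,\OO_C)$, simply because $C$ is a curve. It follows that the derivatives of $\omega$ span its whole eigenspace modulo regular differentials. Hence, in each eigenspace, the two filtrations are in general position, and this is the theorem.

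The ingredients are known. The horizontality of the canonical filtration is noted by Ekedahl and van der Geer \cite[Remark 3.3]{EvdG}. The use of a differential equation to control the vanishing of a Hasse invariant goes back to Igusa \cite{Igusa}. In characteristic zero, Landesman and Litt \cite{LL} use the description of the derivative of the period map by multiplication of differentials to constrain flat subbundles in the cohomology of versal families of curves. What is new here, as far as we know, is Proposition \ref{prop:trans} as a route to generic $p$-ordinariness. As in \cite{LMS} and \cite{Blache}, the two assertions of Theorem \ref{main} are linked by a general theorem of Moonen on $p$-divisible groups.

Section \ref{sec:pre} fixes notation and states the standard results that we use. Section \ref{sec:crit} gives a criterion for $p$-ordinariness in terms of horizontal subspaces (Proposition \ref{prop:crit}), and Section \ref{sec:KS} shows that the generic cover satisfies it (Proposition \ref{prop:trans}). In Section \ref{sec:main} we deduce Theorem \ref{main}, and observe that the same proof applies to base curves of any genus.

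\section{Notations and Preliminaries}\label{sec:pre}

Put $k=\fpb$ and $\tg=\mathrm{Hom}(G,k^*)$, and let $\sigma$ be the $p$-th power map. Since $G$ is abelian of order prime to $p$, a representation $N$ of $G$ over a field containing $k$ is the direct sum of its eigenspaces $N_\tau$, for $\tau\in\tg$. We write $T_X$ for the tangent sheaf of a smooth curve $X$.

\subsection{The generic point of $\mgra$}\label{ss:hurwitz}
An abelian monodromy datum $(G,r,\au)$ consists of $G$, an integer $r\geq3$, and non-zero elements $a_1,\dots,a_r\in G$ that generate $G$ and have sum zero. Over an algebraically closed field, a cover with this datum is determined by its labelled branch points.

Let $K$ be a separable closure of the rational function field $k(x_1,\dots,x_r)$, and let $\Kb$ be an algebraic closure of $K$. The derivations $\partial_i=\partial/\partial x_i$ extend uniquely to $K$. Write $G=\prod_j\Z/m_j\Z$ and $a_i=(a_{ij})_j$, and let $\pi:C\to\Po_K$ be the $G$-cover defined by
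\[
y_j^{m_j}=\prod_{i=1}^r(x-x_i)^{a_{ij}}\qquad\text{for all } j.
\]
The curve $C$ is smooth, projective and geometrically connected, and $\pi$ is \'etale outside $B=\{x_1,\dots,x_r\}$. At a point above $x_i$, the completed local ring of $C$ is $K[[t]]$ with $t^{e_i}=x-x_i$, where $e_i>1$ is the order of $a_i$. The cover $C_{\Kb}$ is a geometric generic point of $\mgra_k$. We denote the Jacobian of $C$ by $J$.

\subsection{The $(G,\fb)$-ordinary type and polygon}\label{ss:EO}
Let $A$ be an abelian variety with an action of $G$, over an algebraically closed field containing $k$. Its mod-$p$ Dieudonn\'e module is $M=H^1_{dR}(A)$, with the $\sigma$-linear operator $F$ and the $\sigma^{-1}$-linear operator $V$, and $\ker F=H^0(A,\Omega^1)$; see \cite{Oda}. Set
\[
g(\tau)=\dim M_\tau,\qquad f(\tau)=\dim(M_\tau\cap\ker F).
\]
The function $\fb=(f(\tau))_\tau$ is the signature. The function $g$ takes a constant value $g(\oo)$ on each orbit $\oo\subseteq\tg$ of $\tau\mapsto\tau^p$.

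We recall the definition of the Ekedahl--Oort type from \cite{MoonenGS} and \cite[1.1.4]{MoonenST}. The subspaces obtained from $0$ and $M$ by repeatedly applying $F$ and $V^{-1}$ form a $G$-stable filtration of $M$, the \emph{canonical filtration}. Intersect it with $M_\tau$ and refine the result to a complete flag
\[
0=M_{\tau,0}\subset M_{\tau,1}\subset\dots\subset M_{\tau,g(\tau)}=M_\tau .
\]
The position of $M_\tau\cap\ker F$ relative to this flag is a Weyl group coset $w_\tau$, which records the $f(\tau)$ indices $j$ at which $\dim(M_{\tau,j}\cap\ker F)$ increases. It does not depend on the refinement. The tuple $(w_\tau)_\tau$ is the Ekedahl--Oort type of $A$. The coset of the longest element is the one for which these are the last $f(\tau)$ indices.

\begin{definition}[{\cite[1.2.2, 1.2.5, 1.3.3]{MoonenST}}]\label{def:ord}
The Ekedahl--Oort type of $A$ is \emph{$(G,\fb)$-ordinary}, or \emph{$p$-ordinary}, if every $w_\tau$ is the coset of the longest element, that is, if
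\begin{equation}\label{eq:ord}
M_{\tau,\,g(\tau)-f(\tau)}\cap\ker F=0\qquad\text{for all }\tau\in\tg .
\end{equation}
The Newton polygon of $A$ is \emph{$(G,\fb)$-ordinary}, or \emph{$\mu$-ordinary}, if for every orbit $\oo$ the corresponding factor of $A[p^\infty]$ has the slopes
\[
\frac{\#\{\tau\in\oo: f(\tau)>g(\oo)-j\}}{|\oo|},\qquad 1\le j\le g(\oo),
\]
each taken $|\oo|$ times.
\end{definition}

These are the type and the polygon of the open stratum of $\shgf_k$, as in \cite[Section 2]{LMS}. The definition makes sense for every $p\nmid|G|$, including $p=2$, and we need nothing further about the Shimura variety.

\begin{theorem}[{Moonen, \cite[Theorem 1.3.7]{MoonenST}}]\label{thm:moonen}
The Ekedahl--Oort type of $A$ is $(G,\fb)$-ordinary if and only if its Newton polygon is $(G,\fb)$-ordinary.
\end{theorem}

Moonen states this for $p$-divisible groups with an action of the Witt vectors of a finite field. We apply it to each factor of $\Z_p[G]$.

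\subsection{The Gauss--Manin connection}\label{ss:GM}
Let $H=H^1_{dR}(C/K)=H^1_{dR}(J/K)$ and $L=H^0(C,\Omega^1_{C/K})$. There is a $G$-equivariant exact sequence
\[
0\to L\to H\to H^1(C,\OO_C)\to0 .
\]
The field $K$ is a filtered union of smooth $\mathbb F_p$-algebras, so $H$ carries the Gauss--Manin connection \cite{KO}. It attaches to $\partial_i$ an additive operator $\nabla_i$ on $H$, with $\nabla_i(ch)=\partial_i(c)h+c\nabla_i(h)$ for $c\in K$ and $h\in H$. A $K$-subspace is \emph{horizontal} if it is stable under $\nabla_1,\dots,\nabla_r$. We use two standard properties, valid in every characteristic.

\begin{enumerate}
\item[(GM1)] The connection is functorial for morphisms of smooth proper $K$-schemes, and is compatible with base change (\cite{KO}, \cite[1.4]{Katz72}). In particular it commutes with $G$, so each $H_\tau$ is horizontal.
\item[(GM2)] For $\omega\in L$, the image of $\nabla_i\omega$ in $H^1(C,\OO_C)$ is, up to sign, the cup product $\kappa_i\cup\omega$ \cite[Proposition 1.4.1.7]{Katz72}. Here $\kappa_i\in H^1(C,T_C)$ is the Kodaira--Spencer class: if $D_\alpha$ are derivations of $\OO_C$ extending $\partial_i$ on the members of an open cover, then $\kappa_i$ is the class of the \v Cech cocycle $(D_\beta-D_\alpha)$.
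\end{enumerate}

\section{A criterion of $p$-ordinariness via horizontal subspaces}\label{sec:crit}

In this section we reduce condition \eqref{eq:ord} for $J_{\Kb}$ to a property of the connection that does not involve $F$ or $V$. For a $K$-vector space $W$, write $\overline W=W\otimes_K\Kb$. The mod-$p$ Dieudonn\'e module of $J_{\Kb}$ is $M=\overline H$, and $\ker F=\overline L$.

\begin{lemma}[{cf.\ \cite[Remark 3.3]{EvdG}}]\label{lem:hor}
Every member of the canonical filtration of $M$ is of the form $\overline W$ for a horizontal subspace $W\subseteq H$.
\end{lemma}

\begin{proof}
This holds for $0$ and $M$. It therefore suffices to show that $F(\overline W)$ and $V^{-1}(\overline W)$ are of this form for every $K$-subspace $W\subseteq H$.

Put $W^{(p)}=K\otimes_{\sigma,K}W$. By (GM1), the connection on $H^{(p)}=H^1_{dR}(J^{(p)}/K)$ is the pullback under $\sigma$ of the connection on $H$. As $\partial_i\circ\sigma=0$, it is given by $\nabla_i(c\otimes h)=\partial_i(c)\otimes h$. Hence $W^{(p)}$ is horizontal in $H^{(p)}$. The Frobenius $J\to J^{(p)}$ and the Verschiebung $J^{(p)}\to J$ are $K$-morphisms, so the induced linear maps
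\[
F^\sharp:H^{(p)}\to H,\qquad V^\sharp:H\to H^{(p)}
\]
commute with the $\nabla_i$, again by (GM1). Thus $F^\sharp(W^{(p)})$ and $(V^\sharp)^{-1}(W^{(p)})$ are horizontal. Over $\Kb$, the maps $F^\sharp$ and $V^\sharp$ are the linearizations of $F$ and $V$, so these two subspaces become $F(\overline W)$ and $V^{-1}(\overline W)$.
\end{proof}

\begin{proposition}\label{prop:crit}
Suppose that for every $\tau\in\tg$ and every horizontal subspace $W\subseteq H_\tau$,
\begin{equation}\label{eq:trans}
W\cap L_\tau=0\qquad\text{or}\qquad W+L_\tau=H_\tau .
\end{equation}
Then the Ekedahl--Oort type of $J_{\Kb}$ is $(G,\fb)$-ordinary.
\end{proposition}

\begin{proof}
Fix $\tau$. If $L_\tau=0$, condition \eqref{eq:ord} holds trivially at $\tau$. Otherwise, consider the filtration of $M_\tau$ induced by the canonical filtration. Let $N'$ be its smallest member that meets $\overline L_\tau$ non-trivially, and let $N$ be the preceding member, so that $N\cap\overline L_\tau=0$. By Lemma \ref{lem:hor} and the horizontality of $H_\tau$, we have $N'=\overline W$ for a horizontal $W\subseteq H_\tau$. Hence $N'+\overline L_\tau=M_\tau$ by \eqref{eq:trans}.

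We can therefore enlarge $N$, inside $N'$, to a complement of $\overline L_\tau$ in $M_\tau$. This complement has dimension $g(\tau)-f(\tau)$. Refining the filtration to a complete flag that contains it, we obtain \eqref{eq:ord}.
\end{proof}

\section{Horizontal subspaces for abelian covers of $\Po$}\label{sec:KS}

We now verify \eqref{eq:trans}. We begin with the standard fact that every equivariant first-order deformation of a tame cover of $\Po$ is obtained by moving the branch points.

\begin{lemma}\label{lem:KS}
The classes $\kappa_1,\dots,\kappa_r$ span $H^1(C,T_C)^G$.
\end{lemma}

\begin{proof}
Let $U\subseteq\Po_K$ be a non-empty open set, and let $D$ be a derivation of $\OO_U$ with $D(K)\subseteq K$. As $\pi$ is separable, $D$ extends uniquely to $K(C)$, and by uniqueness the extension commutes with $G$. It is regular at the points of $\pi^{-1}(U)$ where $\pi$ is \'etale. At a point above $x_j\in U$, the equation $t^{e_j}=x-x_j$ gives
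\[
Dt=\frac{t}{e_j}\cdot\frac{D(x-x_j)}{x-x_j}.
\]
Since $e_j>1$, the extension is regular there if and only if $D(x-x_j)$ vanishes at $x_j$.

Applied to $K$-linear derivations, this shows that $(\pi_*T_C)^G=T_{\Po}(-B)$. As $\pi$ is finite and $p\nmid|G|$, we get $H^1(C,T_C)^G=H^1(\Po,T_{\Po}(-B))$. Since $H^1(\Po,T_{\Po})=0$, the exact sequence $0\to T_{\Po}(-B)\to T_{\Po}\to T_{\Po}|_B\to0$ yields a surjection
\[
\delta:\bigoplus_{i=1}^rK\cdot\partial_x|_{x_i}\longrightarrow H^1(C,T_C)^G,\qquad\text{where }\partial_x=\partial/\partial x .
\]

Fix $i$, and extend $\partial_i$ to $\OO_{\Po}$ by $\partial_i(x)=0$. Cover $\Po$ by $U_1=\Po\setminus\{x_i\}$ and $U_2=\Po\setminus\{x_j:j\neq i\}$. The derivation $D_1=\partial_i$ kills $x-x_j$ for $j\ne i$, and $D_2=\partial_i+\partial_x$ kills $x-x_i$. So $D_1$ and $D_2$ extend to regular derivations on $\pi^{-1}(U_1)$ and $\pi^{-1}(U_2)$ respectively, and $\kappa_i$ is the class of the cocycle $D_2-D_1=\partial_x$. By the definition of the connecting map, this class is $\delta(\partial_x|_{x_i})$.
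\end{proof}

\begin{proposition}\label{prop:trans}
Let $\tau\in\tg$ and $0\neq\omega\in L_\tau$. Then $\nabla_1\omega,\dots,\nabla_r\omega$ span $H_\tau/L_\tau$. Consequently, every horizontal subspace $W\subseteq H_\tau$ satisfies \eqref{eq:trans}.
\end{proposition}

\begin{proof}
Contraction with $\omega$ is an injective map of sheaves $T_C\to\OO_C$. Its cokernel has finite support, and hence has no $H^1$. So the map
\[
H^1(C,T_C)\to H^1(C,\OO_C),\qquad\theta\mapsto\theta\cup\omega,
\]
is surjective. For each $\chi\in\tg$, it sends the $\chi$-eigenspace into the $\chi\tau$-eigenspace. Therefore it maps $H^1(C,T_C)^G$ onto $H^1(C,\OO_C)_\tau=H_\tau/L_\tau$. The first assertion now follows from Lemma \ref{lem:KS} and (GM2).

If $W\subseteq H_\tau$ is horizontal and contains a non-zero $\omega\in L_\tau$, then it contains all the $\nabla_i\omega$, and so $W+L_\tau=H_\tau$.
\end{proof}

\section{Main result}\label{sec:main}

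\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{prop:crit} and \ref{prop:trans}, the Ekedahl--Oort type of $J_{\Kb}$ is $(G,\fb)$-ordinary. By Theorem \ref{thm:moonen}, so is its Newton polygon. In a family over an irreducible base, the Newton polygon equals that of the geometric generic fibre on a dense open subset \cite[2.3.1--2.3.2]{Katz79}. The covers in this open subset of $\mgra_k$ thus have $(G,\fb)$-ordinary Newton polygon. By Theorem \ref{thm:moonen}, they also have $(G,\fb)$-ordinary Ekedahl--Oort type.
\end{proof}

\begin{remark}
The base curve need not have genus zero. Assume $2h-2+r>0$, and let $K$ be a separable closure of the function field of a connected scheme \'etale over $\mathcal M_{h,r}\otimes k$. Let $(X,B)$ be the corresponding $r$-pointed curve of genus $h$, and let $C\to X$ be a geometrically connected $G$-cover with branch locus $B$, possibly empty. Take for the $\partial_i$ a basis of $\mathrm{Der}_k(K)$.

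The local computation in Lemma \ref{lem:KS} gives $H^1(C,T_C)^G=H^1(X,T_X(-B))$, and identifies the Kodaira--Spencer classes of $C$ with those of $(X,B)$. The latter span $H^1(X,T_X(-B))$, which is the tangent space to $\mathcal M_{h,r}$. So Lemma \ref{lem:KS} still holds, and no other step used that the base is $\Po$. Hence every abelian prime-to-$p$ cover of the generic $r$-pointed curve of genus $h$ has $(G,\fb)$-ordinary Ekedahl--Oort type and Newton polygon.
\end{remark}

\begin{remark}
The argument shows that the $(G,\fb)$-ordinary locus is dense, but it does not give an explicit equation for the complement. For cyclic covers of $\Po$, such Hasse polynomials are computed in \cite{Blache}.
\end{remark}

\end{document}
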